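# Strong probabilistic representation for nonlinear Fokker–Planck equations with multivalued diffusion and rough drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbu and Röckner represented solutions of $\partial_tu=\Delta\beta(u)-\operatorname{div}(b(u)u)$ as the marginal densities of a *weak* solution of a McKean–Vlasov SDE. We show that this solution is *strong and pathwise unique* in every dimension, for a large class of degenerate, singular or multivalued $\beta$. The drift need have no regularity, and the initial density need only be integrable. We also treat self-organized criticality and arbitrary initial measures for the porous medium equation when $d\le2$, and the Barenblatt solution from time zero for all $d$. An example shows that strong solutions need not exist under the original hypotheses alone.

## 1. Introduction

### 1.1 Setting

Let $\beta^\circ:[0,\infty)\to[0,\infty)$ be nondecreasing and left-continuous, with $\beta^\circ(0+)=0$. Let $\beta(r)=[\beta^\circ(r),\beta^\circ(r+)]$ be its maximal monotone graph. We consider
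$$\partial_tu=\Delta\eta-\operatorname{div}(uB),\qquad \eta\in\beta(u)\quad\text{in }(0,T)\times\mathbb R^d .\tag{1}$$
Here $B$ is a Borel vector field that may depend on $u$ in any way, for instance $B=b(u)$. Write $Q_{s,R}=(s,T)\times\{|x|<R\}$ and $Q_R=Q_{0,R}$.

A **solution** is a distributional solution of (1) with the following properties.

* Each $u(t)$, $t>0$, is a probability density, and $t\mapsto u(t)\,dx$ is narrowly continuous on $[0,T]$, with value $\nu$ at $t=0$.
* $\displaystyle\iint\Big(\frac{\eta}{1+|x|^2}+\frac{u|B|}{1+|x|}\Big)\,dx\,dt<\infty$.
* For all $s,R>0$, we have $u,\eta\in L^\infty(Q_{s,R})$ and $\nabla\eta,\,uB\in L^2(Q_{s,R})$.

Put $a=\eta/u$ and $\sigma=\sqrt{2a}$, both zero where $u=0$. A **representation** is a weak solution of
$$dX_t=B(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad X_0\sim\nu,\quad X_t\sim u(t,x)\,dx .\tag{2}$$
We call (2) **strongly well posed** if:

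* a representation exists;
* two representations with the same $X_0$ and $W$ coincide;
* every representation is one fixed adapted functional of $(X_0,W)$.

Its law is then unique. As in [7, 8], uniqueness is among processes with the given marginals. Any uniqueness theorem for the PDE turns it into uniqueness for the McKean–Vlasov equation in the corresponding class.

### 1.2 Known results

The main theorem of Barbu and Röckner [1, Theorem 4.1] assumes $\beta^\circ(r)\le Cr$, $B=b(u)$ with $b\in C_b$, and a bounded initial density. It gives a representation of their generalized entropic solution, without uniqueness or strong solvability.

Weak existence was extended in [2]. Weak uniqueness was proved in [3, 4] for differentiable coefficients satisfying $|rb(r)-r'b(r')|\le C|\beta(r)-\beta(r')|$. The best results on strong solutions that I know are these.

* **Nondegenerate diffusion.** Grube [7] and Barbu, Li and Röckner [4] treat smooth $\beta$ with $\beta'\ge\delta>0$ and differentiable $b$. The paper [4] also allows anisotropic diffusion, which is not considered here.
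* **Degenerate diffusion.** After one-dimensional work in [10], Grube [8] treats $d\ne2$ and bounded initial densities with a moment condition. He assumes $\beta\in C^2$ with $\beta'\gtrsim r^{m-1}$ and $\beta\lesssim r^m$, where $m>1$. His drift is $E(x)b(u)$, where $E$ satisfies a one-sided Sobolev-type condition and $b\in C^1$ satisfies a compatibility condition at $0$.
* **Point sources.** The Barenblatt process is strong for $d=1$ [8]. For $d\ge2$ it is known to be a functional of $(X_\delta,W)$ after each time $\delta>0$ [5], and to be unique in law [6].
* **Rough drift.** Pathwise uniqueness with prescribed marginals is known for drifts of Sobolev or BV type [9, 11]. Without such regularity, even for additive noise, the results I know require critical or subcritical integrability; see [12] and its references. Luo and Zhao [12] construct divergence-free drifts in $L^\infty_tL^d_x$ with no strong solution from the origin.

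### 1.3 New results

We use three hypotheses.

**(H1)** For some $c>0$, the function $r^{-c}\beta^\circ(r)$ is positive and nondecreasing on $(0,\infty)$.

**(H2)** The ratio $\beta^\circ(2r)/\beta^\circ(r)$ has finite lower limit as $r\to0$ and as $r\to\infty$.

**(H3)** $B=B_1+B_2$, where for every $R$
$$|B_1|^2+u|B_1|+(1+u)|\operatorname{div}B_1|+\mathbf 1_{\{u>0\}}\frac{u^2|B_2|^2}{\eta}\in L^1(Q_R).$$

If $u\le M$, we may redefine $\beta$ to be linear beyond $M+1$. Then (H1) is needed only on $(0,M+1]$, and (H2) only at $0$.

For example, (H1) and (H2) hold for $\beta^\circ(r)=r^mj(r)$ with any $m>0$ and any left-continuous nondecreasing $j$ with values in $[1,2]$. The jumps of $j$ may be dense.

**Theorem 1.** *Let $d\ge1$, assume (H1)–(H3), and let $u\in C([0,T];L^1)$ be a solution. Then (2) is strongly well posed. Moreover, almost surely,*
$$0<\operatorname*{ess\,inf}_{0<t<T}u(t,X_t)\le\operatorname*{ess\,sup}_{0<t<T}u(t,X_t)<\infty .\tag{3}$$

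**Corollary 2.** *The following hold in every dimension.*

*(a) In the setting of [1, Theorem 4.1], assume (H1) on bounded intervals and (H2) at $0$. Assume also one of the following:*

* *$r^2|b(r)-b(0)|^2\le C\beta^\circ(r)$ near $0$. This holds for every $b\in C_b$ if $\beta^\circ(r)\gtrsim r^2$ near $0$.*
* *$b$ is locally Lipschitz and $u_0\in BV$.*

*Then (2) is strongly well posed.*

*(b) For $\partial_tu=\Delta u^m$ with $m>(d-2)_+/d$, equation (2) is strongly well posed for every initial probability density.*

*(c) Let $B$ be Borel. Every weak solution of $dX=B(t,X)\,dt+\sqrt2\,dW$ with uniformly bounded marginal densities and $\mathbb E\int_0^T|B(t,X_t)|^2dt<\infty$ is strong. If $B\in L^2((0,T)\times\mathbb R^d)$ is divergence-free and $X_0$ has a bounded density, there is a strong solution, and it is pathwise unique among solutions with uniformly bounded densities.*

Theorem 1 contains the multidimensional theorem of [8]. The hypotheses there imply (H1) on bounded intervals, (H2) at $0$, and (H3) with $B_1=b(0)E$.

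The next two theorems go beyond (H1) and beyond integrable data.

**Theorem 3.** *Let $d\le2$ and $B=0$, and let $\beta^\circ(r)/r$ be nondecreasing. Let $u$ be a solution such that, for some $N\ge1$ and all small $s$,*
$$\|\eta\|_{L^\infty((s,T)\times\mathbb R^d)}\le s^{-N},\qquad\int_0^s\!\!\int\eta\le s^{1/N}.$$
*Then (2) is strongly well posed. This covers:*

* *the self-organized criticality model $\beta^\circ(r)=r\mathbf 1_{\{r>r_c\}}$ of [1], with any bounded initial density;*
* *$\partial_tu=\Delta u^m$, $m>1$, with any initial probability measure.*

**Theorem 4.** *For all $d\ge1$ and $m>1$, equation (2) for the Barenblatt solution of $\partial_tu=\Delta u^m$, $\nu=\delta_0$, is strongly well posed from time $0$. In particular, $X$ is a functional of $W$ alone.*

Some hypothesis beyond those of [1] is necessary.

**Proposition 5.** *Let $d=1$, $b=0$ and $\beta(r)=\min(r,1)$. There is a bounded initial density for which no representation is strong.*

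I do not settle self-organized criticality, or general singular initial measures, in dimension $d\ge3$.

The proof of Theorem 1 has two parts. The first is a hitting estimate valid for *every* representation. It gives (3), which is analogous to the non-attainment of nodes by Nelson diffusions [22]. The second is a transformation of Zvonkin's type [21] with only $L^2$ second derivatives. This transformation need not be Lipschitz or injective. The hitting estimate shows that its derivative is close to the identity along most paths, and this turns out to suffice.

## 2. Tools

We use three known facts.

**(F1) Superposition** [13, Theorem 1.1]. Consider a narrowly continuous probability solution of a linear Fokker–Planck equation with Borel coefficients $aI$ and $B$. Suppose that $a/(1+|x|^2)$ and $|B|/(1+|x|)$ are integrable against it. Then it is the family of marginals of a weak solution of the associated SDE. Thus every solution of (1) has a representation.

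**(F2) Restricted Yamada–Watanabe theorem** [7, Theorem 3.3]. Weak existence and pathwise uniqueness among solutions with prescribed marginals imply strong well-posedness in that class.

So only pathwise uniqueness has to be proved. For this we use maximal functions, as in [11, 23].

**(F3) Pointwise Sobolev inequalities** [14]. Let $w\in H^1_{\rm loc}$. There is $g\ge0$ with $\|g\|_{L^2(|x|<R)}\le C\|\nabla w\|_{L^2(|x|<5R)}$ such that, for $x,y$ in $\{|x|<R\}$ outside a null set,
$$|w(x)-w(y)|\le|x-y|\,(g(x)+g(y)).$$
If $w\in H^2(\mathbb R^d)$, then likewise
$$|w(x)-w(y)-Dw(x)(x-y)|\le|x-y|^2(g(x)+g(y)),\qquad\|g\|_2\le C\|D^2w\|_2 .$$
In both cases $g$ is a multiple of a maximal function, so it depends measurably on a time parameter. Representations have absolutely continuous marginals, so the null sets play no role.

If $\omega$ is bounded, $\nabla\omega,G\in L^2$ and $h\in L^1$, all locally, define
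$$\omega\,(\operatorname{div}G+h)=\operatorname{div}(\omega G)-\nabla\omega\cdot G+\omega h .$$
By smooth approximation of $\omega$, this depends only on the distribution $\operatorname{div}G+h$.

Put $J=uB-\nabla\eta$, so that $\partial_tu=-\operatorname{div}J$. The following chain rule goes back to [15].

**Lemma 6.** *Let $p$ be Lipschitz and $S(r)=\int_0^rp(\beta^\circ(z))\,dz$. Then $\partial_tS(u)=-p(\eta)\operatorname{div}J$.*

*Proof.* By linearity we may assume that $p$ is nondecreasing. Then $S$ is convex and $p(\eta)\in\partial S(u)$. For a test function $\varphi\ge0$ and small $|\tau|$,
$$\iint\varphi\,\big(S(u(t+\tau))-S(u(t))\big)\ge\iint\varphi\,p(\eta)\,\big(u(t+\tau)-u(t)\big)=\iint\nabla(\varphi p(\eta))\cdot\int_t^{t+\tau}J\,dt' .$$
Divide by $\tau$ and let $\tau\to0$ from each side. ∎

## 3. Estimates and calculus on bands

In Sections 3 and 4, and in the proof of Theorem 1, the hypotheses of that theorem are in force.

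By (H1), $\gamma=\beta^{-1}$ is a function with $\gamma(0+)=0$ and $\gamma(\infty)=\infty$. For $0<y<y'$ it satisfies $1\le\gamma(y')/\gamma(y)\le(y'/y)^{1/c}$. Thus $\gamma$ is locally Lipschitz on $(0,\infty)$. On $\{u>0\}$ set $\nabla u=\gamma'(\eta)\nabla\eta$. Then
$$\frac{|\nabla u|}{u}\le\frac{|\nabla\eta|}{c\,\eta}.\tag{4}$$
Define
$$e=\mathbf 1_{\{u>0\}}\Big(\frac{|\nabla\eta|^2+u^2|B_2|^2}{\eta}+u|\operatorname{div}B_1|\Big).$$

**Lemma 7.** *Fix $R$ and $\Lambda>1$. The integral $\iint_{Q_R}e\,\mathbf 1_{\{l<\eta<\Lambda l\}}$ is finite for every $l>0$. It tends to $0$ as $l\to0$ and as $l\to\infty$.*

*Proof.* By (H3), only the term $|\nabla\eta|^2/\eta$ needs an argument. Let $p'(y)=y^{-1}\mathbf 1_{(l,\Lambda l)}(y)$. Normalize $p$ by $p(0)=0$ if $l\ge1$, and by $p(\infty)=0$ if $l<1$. Let $S$ be as in Lemma 6, and put $P(y)=\int_0^yp$ and $q(y)=\int_0^y\gamma p'$. Then
$$|S(u)|,\ |q(\eta)|,\ |up(\eta)|\le u\log\Lambda,\qquad|P(\eta)|\le\eta\log\Lambda .$$
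All four functions tend to $0$ pointwise as $l\to0$ and as $l\to\infty$.

Test Lemma 6 with $\zeta^2$, where $\zeta\in C_c^\infty(\mathbb R^d)$, and integrate over $(s,T)$:
$$\begin{aligned}\iint\zeta^2p'(\eta)|\nabla\eta|^2={}&-\Big[\int\zeta^2S(u)\Big]_s^T+\iint\zeta^2p'(\eta)\,uB_2\cdot\nabla\eta\\&+\iint\Big(P(\eta)\Delta\zeta^2+p(\eta)uB\cdot\nabla\zeta^2-q(\eta)\operatorname{div}(\zeta^2B_1)\Big).\end{aligned}$$
By Young's inequality, the $B_2$ term is at most half the left side plus $\frac12\iint\zeta^2\mathbf 1_{\{l<\eta<\Lambda l\}}u^2|B_2|^2/\eta$. Absorb the first part and let $s\to0$. Dominated convergence gives both assertions. ∎

A **band** is a set $\{1/k\le u\le k\}$. A function is **banded** if it vanishes outside some band. On a band, $\eta$ and $a$ are bounded above and away from zero. By Lemma 7, (4) and (H3),
$$\nabla\eta,\ \nabla u,\ B,\ J\ \text{ are square integrable on the intersection of any band with }Q_R.\tag{5}$$

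For $s>0$, let $\mathcal W_s$ be the class of functions $\psi$ such that, on every $Q_{s,R}$,
$$\psi\in L^\infty,\qquad\nabla\psi\in L^2,\qquad\partial_t\psi=\operatorname{div}G+h\quad\text{with }G\in L^2,\ h\in L^1 .$$
Put $\mathcal W=\bigcap_{s>0}\mathcal W_s$. Mollification in $x$ shows that these classes are algebras in which the product rule for $\partial_t$ holds.

Below, $\chi$ always denotes a function in $C_c^\infty(0,\infty)$. Lemma 6 with $p=\chi'\circ\gamma$ gives
$$\chi(u)\in\mathcal W,\qquad\partial_t\chi(u)=-\chi'(u)\operatorname{div}J .$$

We use the following convention. Suppose that $\chi(u)w$ is locally bounded with locally square-integrable gradient for every $\chi$. By locality of weak gradients, $\nabla w$ is then well defined on $\{u>0\}$ and obeys the usual rules. In a product with a banded factor, $w$ stands for $\chi(u)w$, with $\chi=1$ on a sufficiently large interval.

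For banded $\psi\in\mathcal W_s$ define
$$\mathcal D\psi=\partial_t(u\psi)+\operatorname{div}(\psi J)=u\,\partial_t\psi+J\cdot\nabla\psi .$$
For $\omega\in\mathcal W_s$ the product rule gives
$$\mathcal D(\psi\omega)=\omega\,\mathcal D\psi+\psi\,(u\,\partial_t\omega+J\cdot\nabla\omega).\tag{6}$$
If $\omega$ is banded, the last term is $\psi\,\mathcal D\omega$.

We have $\mathcal D\chi(u)=-\operatorname{div}(u\chi'J)+(2\chi'+u\chi'')\nabla u\cdot J$, with the derivatives of $\chi$ evaluated at $u$. Write $J=uB_1+J_2$, where $J_2=uB_2-\nabla\eta$. The $B_1$ terms combine to $-u^2\chi'\operatorname{div}B_1$. Hence $\mathcal D\chi(u)=\operatorname{div}G_\chi+h_\chi$, where
$$G_\chi=-u\chi'J_2,\qquad h_\chi=(2\chi'+u\chi'')\nabla u\cdot J_2-u^2\chi'\operatorname{div}B_1 .$$
By (4),
$$|G_\chi|+\eta|\nabla\chi(u)|\le C|u\chi'|\sqrt{\eta e},\qquad|h_\chi|\le C\big(|u\chi'|+|u^2\chi''|\big)\,e.\tag{7}$$

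By (H2), choose $r_n\to0$ and $r_n'\to\infty$ along which $\beta^\circ(2r)/\beta^\circ(r)$ is bounded. Choose $0\le\chi_n\le1$ supported in $(r_n,2r_n')$, equal to $1$ on $[2r_n,r_n']$, and with $r|\chi_n'|+r^2|\chi_n''|\le C$. The functions $\chi_n'(u)$ and $\chi_n''(u)$ vanish outside
$$N_n=\{r_n<u<2r_n\}\cup\{r_n'<u<2r_n'\}.$$
Lemma 7 gives
$$\iint_{Q_R}e\,\mathbf 1_{N_n}\to0\qquad\text{for every }R.\tag{8}$$

## 4. A hitting estimate for every representation

Let $0\le\psi\le1$ be the sum of a constant and a banded function $\psi_1\in\mathcal W$. Suppose that $\mathcal D\psi_1=\operatorname{div}G+h$ with $G$ and $h$ banded. Set
$$\mathcal E_R(\psi)=\operatorname*{ess\,sup}_{0<t<T}\int u\psi\,dx+\iint_{Q_{R+1}}\Big(\psi\,(\eta+u|B|)+|h|+\frac{|G|^2}{\eta}+\eta|\nabla\psi|^2\Big).$$

**Proposition 8.** *There is a constant $C_R$, independent of $\psi$, such that every representation $X$ satisfies*
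$$\mathbb P\Big(\int_0^T\mathbf 1_{\{\psi(t,X_t)=1,\ |X_t|<R\}}\,dt>0\Big)\le C_R\big(\mathcal E_R(\psi)+\mathcal E_R(\psi)^{1/2}\big).$$

*Proof.* We may assume $\mathcal E_R(\psi)<\infty$. Fix $s,\lambda>0$ and let $A=\{\psi=1\}\cap Q_R$. For $t\ge s$ define a density $v(t)$ by
$$\int\varphi\,v(t)\,dx=\mathbb E\Big[\varphi(X_t)\exp\Big(-\lambda\int_s^t\mathbf 1_A(t',X_{t'})\,dt'\Big)\Big].$$
Then $0\le v\le u$. Put $f=v/u$ on $\{u>0\}$ and $\mu=\lambda\mathbf 1_Av$. Itô's formula gives
$$\partial_tv=\Delta(av)-\operatorname{div}(Bv)-\mu,\qquad\int_s^T\!\!\int\mu=1-\mathbb E\exp\Big(-\lambda\int_s^T\mathbf 1_A(t,X_t)\,dt\Big).\tag{9}$$

**Step 1: $v$ has a gradient on bands.** The constants in this step may depend on $s$, $\lambda$ and the cutoffs. A subscript $\varepsilon$ denotes spatial convolution with a standard mollifier $\theta_\varepsilon$.

Let $(t,x)$ lie in a fixed band and in $Q_{s,R'}$, and let $|y-x|\le1$. Then
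$$|a(y)-a(x)|\,v(y)\le|\eta(y)-\eta(x)|+a(x)|u(y)-u(x)|\le C|\eta(y)-\eta(x)|.$$
The last inequality holds because $u$ is locally bounded and $\gamma$ is locally Lipschitz on $(0,\infty)$. Since $\nabla\eta\in L^2(Q_{s,R'+1})$, the DiPerna–Lions type commutator
$$K_\varepsilon=\nabla(av)_\varepsilon-a\nabla v_\varepsilon=\int(a(y)-a(x))\,v(y)\,\nabla\theta_\varepsilon(x-y)\,dy$$
is bounded in $L^2$ on this part of the band, uniformly in $\varepsilon$.

Let $\zeta\in C_c^\infty(\mathbb R^d)$ and write $\chi$ for $\chi(u)$. The product rule gives, between almost any two times in $(s,T)$,
$$\begin{aligned}\Big[\int\zeta^2\chi^2v_\varepsilon^2\Big]={}&\iint J\cdot\nabla(2\zeta^2\chi\chi'v_\varepsilon^2)-2\iint\zeta^2\chi^2v_\varepsilon\mu_\varepsilon\\&-2\iint\nabla(\zeta^2\chi^2v_\varepsilon)\cdot\big(a\nabla v_\varepsilon+K_\varepsilon-(Bv)_\varepsilon\big).\end{aligned}$$
Let $I_\varepsilon$ be the $L^2$ norm of $\zeta\chi\nabla v_\varepsilon$ over $(s,T)\times\mathbb R^d$. The right side contains the term $-2\iint\zeta^2\chi^2a|\nabla v_\varepsilon|^2$. All other terms are bounded by $C(1+I_\varepsilon)$, since each other occurrence of $\nabla v_\varepsilon$ carries a factor $\zeta\chi$. Hence $I_\varepsilon\le C$.

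Thus $\nabla v_\varepsilon$ and $\nabla(av)_\varepsilon$ are locally bounded in $L^2$ on bands. It follows that $\chi(u)v$ and $\chi(u)av$ have locally square-integrable gradients for every $\chi$. On bands, $\nabla v_\varepsilon\rightharpoonup\nabla v$ and $\nabla(av)_\varepsilon\rightharpoonup\nabla(av)$.

Pass to the limit in the product rule for $\chi(u)v_\varepsilon$. Since $\nabla(av)-Bv=\eta\nabla f-fJ$, we obtain
$$\partial_t(\chi(u)v)=\chi(u)\big[\operatorname{div}(\eta\nabla f-fJ)-\mu\big]-v\chi'(u)\operatorname{div}J .$$
As $\chi$ is arbitrary, $\chi(u)f\in\mathcal W_s$. The last formula says that
$$\mathcal D(\omega f)=f\,\mathcal D\omega+\omega\,\big[\operatorname{div}(\eta\nabla f)-\mu\big]\tag{10}$$
for $\omega=\chi(u)$. For a general banded $\omega\in\mathcal W_s$, write $\omega f=\omega\cdot\chi(u)f$ with $\chi=1$ near the band of $\omega$. Then (6) gives (10) for this $\omega$ too.

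**Step 2: an identity.** Fix $\zeta\in C_c^\infty(\{|x|<R+1\})$ with $0\le\zeta\le1$ and $\zeta=1$ on $\{|x|\le R\}$. Let $\omega\in\mathcal W$ be banded, with $\mathcal D\omega=\operatorname{div}G+h$ and $G,h$ banded. Applying (10) once or twice gives, for $p=1,2$,
$$\mathcal D(\omega f^p)=f^p\,\mathcal D\omega+p\,\omega f^{p-1}\big[\operatorname{div}(\eta\nabla f)-\mu\big].$$
Test with $\zeta$, and integrate the resulting term $-\omega\nabla(\eta f^p)\cdot\nabla\zeta$ by parts. Between almost any two times in $(s,T)$,
$$\begin{aligned}&\Big[\int\zeta u\omega f^p\Big]+\iint\zeta\omega\,\big(pf^{p-1}\mu+p(p-1)\eta|\nabla f|^2\big)\\&\quad=\iint f^p\Big(\omega\,(\eta\Delta\zeta+uB\cdot\nabla\zeta)+h\zeta+(\eta\nabla\omega-G)\cdot\nabla\zeta\Big)-\iint\zeta\,(G+\eta\nabla\omega)\cdot\nabla f^p .\end{aligned}\tag{11}$$
For $p=1$, equation (9) shows that (11) also holds for constant $\omega$, with $G=h=0$. By linearity it then holds for $\omega=\psi$.

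**Step 3: a uniform energy bound.** Take $p=2$ and $\omega=\chi_n(u)^2$. By (7),
$$|G|+\eta|\nabla\omega|\le C\chi_n(u)\sqrt{\eta e}\,\mathbf 1_{N_n},\qquad|h|\le Ce\,\mathbf 1_{N_n}.$$
Use $0\le f\le1$, $\mu\ge0$ and Young's inequality in (11). This gives
$$\int_s^T\!\!\int\zeta\chi_n(u)^2\eta|\nabla f|^2\le1+C\iint_{Q_{R+1}}\big(\eta+u|B|+e\,\mathbf 1_{N_n}\big).$$
By (8) and Fatou's lemma,
$$\int_s^T\!\!\int\zeta\,\eta|\nabla f|^2\le C_R,\tag{12}$$
where $C_R$ does not depend on $s$, $\lambda$ or $A$.

**Step 4: conclusion.** Take $p=1$ and $\omega=\psi$ in (11), and note that $\zeta\psi\mu=\mu$. By Cauchy–Schwarz, (12) and $\eta\in L^1(Q_{R+1})$,
$$\int_s^T\!\!\int\mu\le C_R\big(\mathcal E_R(\psi)+\mathcal E_R(\psi)^{1/2}\big).$$
Insert this in (9), let $\lambda\to\infty$, and then let $s\to0$. ∎

**Proof of (3).** Take $\psi=1-\chi_n(u)$. We have $r(1-\chi_n(r))\le\min(r,2r_n)+(2r-r_n')_+$, and $\{u(t):0\le t\le T\}$ is compact in $L^1$. Hence $\sup_t\int u\psi\,dx\to0$. The other terms of $\mathcal E_R(\psi)$ tend to $0$ by (7), (8) and dominated convergence. Proposition 8 now gives (3) almost surely on $\{\sup_t|X_t|<R\}$. Let $R\to\infty$. ∎

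## 5. Proofs of Theorem 1 and Corollary 2

Let $X,Y$ be representations on one stochastic basis, with the same $W$ and with $X_0=Y_0$. Put $Z=X-Y$ and fix $\epsilon>0$. By (3), choose $k$ and $R$ such that, with probability at least $1-\epsilon$, both $(t,X_t)$ and $(t,Y_t)$ lie in
$$O=Q_R\cap\{1/k\le u\le k\}$$
for almost every $t$.

Let $\tilde\eta$ be the truncation of $\eta$ to a compact subinterval of $(0,\infty)$ containing $\beta([1/k,k])$. Put $\tilde a=\tilde\eta/\gamma(\tilde\eta)$ and $\tilde\sigma=\sqrt{2\tilde a}$. These functions agree with $a$ and $\sigma$ on $O$, and they are bounded above and away from zero. By Lemma 7, $\nabla\tilde\sigma\in L^2(Q_{R'})$ for every $R'$.

**Step 1: the transformation.** For $F\in L^2((0,T)\times\mathbb R^d;\mathbb R^d)$, the problem
$$\partial_t\phi+\tilde a\Delta\phi=-F,\qquad\phi(T)=0$$
has a unique solution $\phi_F$ satisfying
$$\sup_t\|\phi(t)\|_{H^1}+\|D^2\phi\|_{L^2}+\|\partial_t\phi\|_{L^2}\le C\|F\|_{L^2}.\tag{13}$$
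Indeed, multiplying by $\Delta\phi$ gives
$$\tfrac12\|D\phi(t)\|_2^2+\int_t^T\!\!\int\tilde a|\Delta\phi|^2=-\int_t^T\!\!\int F\cdot\Delta\phi .$$
This implies (13), with $C$ depending only on $T$ and the bounds of $\tilde a$. Existence follows by the method of continuity from $\tilde a=1$.

Let $\delta>0$. By (5), we can write $B\mathbf 1_O=B'+B''$ with $B'\in C_c^\infty$ and $\|B''\|_{L^2}\le\delta$. Let $\Gamma$ be the projection of $d\times d$ matrices onto the ball of radius $1/2$ in the Frobenius norm.

The map $F\mapsto(I+\Gamma(D\phi_F))B''$ preserves the closed convex set $\{|F|\le2|B''|\}\subset L^2$. It is continuous and compact on this set, by (13), the Aubin–Lions lemma on bounded sets, and dominated convergence. Schauder's theorem gives $\phi$ with
$$\partial_t\phi+\tilde a\Delta\phi+(I+\Gamma(D\phi))B''=0,\tag{14}$$
for which the left side of (13) is at most $C\delta$.

**Step 2: $D\phi$ is small along most paths.** Choose a smooth function $0\le\Theta\le1$ on matrices, with $\Theta(M)=0$ for $|M|\le1/4$ and $\Theta(M)=1$ for $|M|\ge1/2$. Put $\omega=\Theta(D\phi)$.

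Since $\partial_tD\phi=D\partial_t\phi$, mollification shows that $\omega\in\mathcal W$ and $\partial_t\omega=\operatorname{div}G_0+h_0$, with
$$\omega\le16|D\phi|^2,\qquad|\nabla\omega|\le C|D^2\phi|,\qquad|G_0|\le C|\partial_t\phi|,\qquad|h_0|\le C|\partial_t\phi||D^2\phi| .$$
Fix $0\le\chi\le1$ equal to $1$ on $[1/k,k]$, and let $\psi=\chi(u)\omega$. By (6), $\mathcal D\psi=\operatorname{div}G+h$, where
$$G=\omega G_\chi+u\chi G_0,\qquad h=\omega h_\chi-G_\chi\cdot\nabla\omega+u\chi h_0-G_0\cdot\nabla(u\chi(u))+\chi J\cdot\nabla\omega .$$

As $\delta\to0$, we have $\omega\to0$ in $L^\infty_tL^1_x$ with $0\le\omega\le1$. Also $\nabla\omega,G_0\to0$ in $L^2$, and $h_0\to0$ in $L^1$. The remaining factors are banded and independent of $\delta$. By (5) and (7), $h_\chi\in L^1(Q_{R+1})$, while $G_\chi$, $\nabla\chi(u)$, $\nabla(u\chi(u))$ and $\chi J$ lie in $L^2(Q_{R+1})$. Hence $\mathcal E_R(\psi)\to0$.

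Let $O'=O\cap\{|D\phi|\le1/2\}$, and define the stopping time
$$\rho=T\wedge\inf\Big\{t:\int_0^t\big(\mathbf 1_{\{(s,X_s)\notin O'\}}+\mathbf 1_{\{(s,Y_s)\notin O'\}}\big)\,ds>0\Big\}.$$
By Proposition 8, we can fix $\delta$ so that $\mathbb P(\rho<T)\le2\epsilon$. It remains to prove that $Z=0$ on $[0,\rho]$.

**Step 3: Itô's formula.** For Borel $F\ge0$,
$$\mathbb E\int_0^\rho\big(F(t,X_t)+F(t,Y_t)\big)\,dt\le2k\iint_OF.\tag{15}$$
Set $V=(I+\Gamma(D\phi))B'$ and $\Sigma=(I+\Gamma(D\phi))\tilde\sigma$. Both are bounded and have gradients in $L^2(Q_{5R})$. Define
$$U_t=\int_0^{t\wedge\rho}\big(V(s,X_s)-V(s,Y_s)\big)\,ds+\int_0^{t\wedge\rho}\big(\Sigma(s,X_s)-\Sigma(s,Y_s)\big)\,dW_s,$$
$$M_t=\int_0^{t\wedge\rho}\big(\tilde\sigma(s,X_s)-\tilde\sigma(s,Y_s)\big)\,dW_s .$$
Apply Itô's formula to smooth approximations of $\phi$ in the norm (13). All terms converge, by (15) and because $B\in L^2(O)$. Using (14) and $X_0=Y_0$, we obtain, almost surely,
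$$U_t=Z_t+\phi(t,X_t)-\phi(t,Y_t)\qquad\text{for a.e. }t<\rho .$$

Apply (F3) to $V$, $\Sigma$, $\tilde\sigma$ and $\phi$, with one common $g\in L^2(Q_R)$. Put $g_t=g(t,X_t)+g(t,Y_t)$. By (15), $\mathbb E\int_0^\rho g_t^2\,dt<\infty$. For almost every $t<\rho$, the integrands of $U$ and $M$ are bounded by $g_t|Z_t|$. Since $|D\phi(t,X_t)|\le1/2$, we also have
$$|U_t|\ge\tfrac12|Z_t|-g_t|Z_t|^2\qquad\text{for a.e. }t<\rho.\tag{16}$$

**Step 4: the paths cannot separate.** For $r>0$ define
$$\tau=\rho\wedge\inf\{t:|Z_t|\ge r\},\qquad\xi_r=\int_0^\rho g_t^2\,\mathbf 1_{\{0<|Z_t|\le r\}}\,dt,$$
and let
$$K=\int_0^\rho|B(t,X_t)-B(t,Y_t)|^2dt .$$
Then $K<\infty$ almost surely by (15), and $\mathbb E\xi_r\to0$ as $r\to0$ by dominated convergence. The Doob and Cauchy–Schwarz inequalities give
$$\mathbb E\sup_{t\le\tau}\big(|U_t|^2+|M_t|^2\big)\le Cr^2\,\mathbb E\xi_r .$$
So the event $\Omega_r=\{\sup_{t\le\tau}\max(|U_t|,|M_t|)\le r/8\}$ has probability tending to $1$.

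Suppose that $\Omega_r$ occurs and that $\sup_{t\le\rho}|Z_t|\ge r$. Then $|Z_\tau|=r$. Let $\tau'$ be the last time before $\tau$ at which $|Z|=r/2$.

For almost every $t\in(\tau',\tau)$, inequality (16) gives $r/8\ge r/4-r^2g_t$, that is, $g_t\ge1/(8r)$. Hence $\tau-\tau'\le64r^2\xi_r$. The original equation for $Z$ now gives
$$\frac r2\le|Z_\tau-Z_{\tau'}|\le|M_\tau-M_{\tau'}|+\sqrt{(\tau-\tau')K}\le\frac r4+8r\sqrt{\xi_rK}.$$
Therefore
$$\mathbb P\Big(\sup_{t\le\rho}|Z_t|\ge r\Big)\le\mathbb P(\Omega_r^c)+\mathbb P\big(\xi_rK\ge2^{-10}\big)\longrightarrow0\qquad(r\to0).$$
The left side increases as $r$ decreases, so it is zero for every $r$. Thus $\mathbb P(X\ne Y)\le2\epsilon$. Since $\epsilon$ is arbitrary, Theorem 1 follows from (F1) and (F2). ∎

**Proof of Corollary 2.**

(a) By [1, Theorem 3.2], the functions $u$ and $\eta$ are bounded, $\nabla\eta\in L^2$, mass is conserved, and $u\in C([0,T];L^1_{\rm loc})$. Also $\eta\le Cu$. So $u$ is a solution in our sense and belongs to $C([0,T];L^1)$.

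In the first case take $B_1=b(0)$ and $B_2=b(u)-b(0)$. Then $u^2|B_2|^2/\eta$ is bounded.

In the second case, $L^1$ contraction and translation invariance bound $u(t)$ in $BV$. For almost every $t$, every truncation $(u(t)-\varepsilon)_+$ lies in $H^1_{\rm loc}$. By the coarea formula, these truncations converge to $u(t)$ in $BV$ norm. Hence $u\in L^\infty(0,T;W^{1,1})$, and we may take $B_1=b(u)$.

(b) The following facts are classical [16]. The solution belongs to $C([0,T];L^1)$ and conserves mass. For $s>0$, $\nabla u^m\in L^2((s,T)\times\mathbb R^d)$. Finally,
$$\|u(t)\|_\infty\le Ct^{-d\kappa},\qquad\kappa=\frac1{d(m-1)+2}.\tag{17}$$
If $m\ge1$, this gives $\int u(t)^m\,dx\le Ct^{2\kappa-1}$, which is integrable in time. If $m<1$, Hölder's inequality bounds $\int u^m(1+|x|^2)^{-1}dx$, because $2/(1-m)>d$. So Theorem 1 applies.

(c) Take $\beta(r)=r$ and $B_2=B$. The marginals are bounded and $uB\in L^1\cap L^2$. The $L^2$ theory of the heat equation gives $u\in C([0,T];L^2)\cap L^2(0,T;H^1)$. Conservation of mass then gives $u\in C([0,T];L^1)$. So Theorem 1 applies.

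Now let $B\in L^2$ be divergence-free. Mollifying $B$, and using the maximum principle and the energy estimate, yields a bounded nonnegative solution. Its mass is conserved because $uB\in L^1$. The difference $w$ of two bounded probability solutions satisfies $\int wB\cdot\nabla w\,dx=0$, so the energy identity gives $w=0$. Thus all weak solutions with bounded densities have the same marginals, and Theorem 1 applies. ∎

## 6. Proof of Theorem 3

We combine a weighted inequality of the kind used in [8, 24] with the logarithmic gain for isotropic noise in the plane noticed by Watanabe and Yamada [20].

Any two points of the graph $\beta$ can be labelled so that $u_1\le u_2$ and $\eta_1\le\eta_2$. If $u_1>0$, the hypothesis gives $\sigma_1\le\sigma_2$, and hence $0\le\sqrt{u_2}\,(\sigma_2-\sigma_1)\le\sqrt{2\eta_2}-\sqrt{2\eta_1}$. So, where both densities are positive,
$$|\sigma(t,x)-\sigma(t,y)|^2\le\frac{2\,\big|\sqrt{\eta(t,x)}-\sqrt{\eta(t,y)}\big|^2}{\max(u(t,x),u(t,y))}.\tag{18}$$

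Let $\varepsilon$ be small and put $s=\varepsilon^N$. Apply Lemma 6 with $p(y)=\log(1+y/\varepsilon)$, and let $P(y)=\int_0^yp$. On $(s,T)$ we have $0\le p(\eta)\le L:=C\log(1/\varepsilon)$. Hence $0\le S(u)\le Lu$ and $0\le P(\eta)\le L\eta$. For a spatial cutoff $0\le\zeta\le1$ we obtain
$$\int_s^T\!\!\int\zeta\,\frac{|\nabla\eta|^2}{\eta+\varepsilon}\le L+L\iint\eta|\Delta\zeta|\le C_\zeta\log(1/\varepsilon).$$

Fix $R$ and apply (F3) to $\sqrt{\eta+\varepsilon}$, which differs from $\sqrt\eta$ by at most $\sqrt\varepsilon$. Together with (18), this gives $g$ with $\iint_{Q_{s,R}}g^2\le C_R\log(1/\varepsilon)$ and
$$\frac{|\sigma(t,x)-\sigma(t,y)|^2}{\varepsilon+|x-y|^2}\le C\Big(\frac{1+g^2}{u}(t,x)+\frac{1+g^2}{u}(t,y)\Big).\tag{19}$$

Put $\ell(z)=\log(1+|z|^2/\varepsilon)$ and $F=\ell^2$. Both $\ell$ and $F$ are at most $|z|^2/\varepsilon$. Since $d\le2$, we have $\Delta\ell\le4\varepsilon(\varepsilon+|z|^2)^{-2}$. Therefore
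$$\Delta F=2\ell\Delta\ell+2|\nabla\ell|^2\le\frac{16}{\varepsilon+|z|^2}.$$

Let $X,Y$ be representations with the same $X_0$ and $W$, and put $Z=X-Y$. Let $\tau$ be the first time that $\max(|X|,|Y|)\ge R$. Then
$$\mathbb EF(Z_{s\wedge\tau})\le\varepsilon^{-1}\mathbb E|Z_{s\wedge\tau}|^2\le8d\,\varepsilon^{-1}\int_0^s\!\!\int\eta\le8d .$$
For $t>s$, apply Itô's formula and (19). The marginal density $u$ cancels the denominators, so
$$\mathbb EF(Z_{t\wedge\tau})\le8d+C\iint_{Q_{s,R}}(1+g^2)\le C_R\log(1/\varepsilon).$$
For $z\ne0$, $F(z)/\log^2(1/\varepsilon)\to1$ as $\varepsilon\to0$. Fatou's lemma gives $Z_{t\wedge\tau}=0$ almost surely. Letting $R\to\infty$ proves pathwise uniqueness.

In the first example, $\eta\le u\le\|u_0\|_\infty$, so the hypotheses hold. In the second, the solution with measure data has the regularity used in Corollary 2(b) at positive times and satisfies (17), by [16]. Hence $\int_0^s\!\int u^m\le Cs^{2\kappa}$, and the hypotheses hold for large $N$. ∎

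## 7. Proof of Theorem 4

We adapt Swart's lifting of a diffusion in a ball to a sphere [19]. Let $\kappa$ be as in (17) and put $q=\kappa(m-1)/(2m)$, so that $q<\kappa$. The Barenblatt solution is given by
$$u(t,x)^{m-1}=\frac qt\,\big(\varrho(t)^2-|x|^2\big)_+,\qquad\varrho(t)=\varrho(1)\,t^\kappa .$$

For a representation $X$, let $y_t=(\varrho(t)^2-|X_t|^2)^{1/2}$. Apply (3) on each interval $[s,T]$ with $s>0$. By continuity, $y_t>0$ for all $t>0$. Itô's formula gives
$$dX=\sqrt{2q/t}\;y\,dW,\qquad dy=\Big(\frac{(\kappa-q)\varrho^2}{y}-(d-1)qy\Big)\frac{dt}t-\sqrt{2q/t}\;X\cdot dW .$$

Let $(X',y')$ come from a second representation with the same $W$, and put $H=|X-X'|^2+(y-y')^2$. The martingale terms in $dH$ cancel, and
$$dH=\Big(2qH-2(\kappa-q)\varrho^2\,\frac{(y-y')^2}{yy'}\Big)\frac{dt}{t}\le2qH\,\frac{dt}t .$$
At time $s$, both lifted points lie on the sphere of radius $\varrho(s)$. Thus, for $0<s<t$,
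$$H_t\le(t/s)^{2q}H_s\le4\varrho(1)^2\,t^{2q}s^{2(\kappa-q)} .$$
Letting $s\to0$ gives $X=X'$. ∎

## 8. Proof of Proposition 5

Barlow [17] constructed a continuous function $\sigma_0$, bounded above and away from zero, for which $d\xi=\sigma_0(\xi)\,dW$ is not pathwise unique. After a translation and a linear time change, we may take $\xi_0=0$ and $0<c_0\le\sigma_0\le1$. For some $t_1,R_1$, pathwise uniqueness then fails for the stopped equation
$$d\xi_t=\sigma_0(\xi_t)\,\mathbf 1_{\{t<t_1,\ \sup_{s\le t}|\xi_s|<R_1\}}\,dW_t,\qquad\xi_0=0.\tag{20}$$
Its solutions are unique in law, being stopped time changes of Brownian motion. Cherny [18] proved that, for predictable path-dependent coefficients, uniqueness in law and strong existence imply pathwise uniqueness. So (20) has no strong solution.

Put $L=c_0^2/8$ and $t_0=\min(T,L^2/8)$. Replacing $\sigma_0(x)$ by $\sigma_0(\lambda x)$ with $\lambda$ large, we may assume $R_1<L/2$ and $t_1<t_0/2$. Choose a bounded probability density $u_0$ equal to $2/\sigma_0^2\ge2$ on $(-L,L)$. This is possible because that part has mass at most $1/2$. Let $u$ be the solution given by [1]. We claim that
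$$\eta=1\quad\text{and}\quad u=u_0\qquad\text{a.e. on }(0,t_0)\times(-L/2,L/2).\tag{21}$$

Apply Lemma 6 with $p_n(y)=(1-n(1-y))_+$ and $P_n(y)=\int_0^yp_n$. It gives $\partial_tS_n(u)\le\partial_x^2P_n(\eta)$. Since $\eta\le1$, we have $P_n(\eta)\to0$, while $S_n(u)\to(u-1)_+$. Hence $(u-1)_+$ is nonincreasing in time.

Fix $t\le t_0$ and let $w(x)=\int_0^t(1-\eta(s,x))\,ds$. Then $0\le w\le t$ and $w''=u_0-u(t)$. At almost every point where $w>0$, the density was below $1$ for a set of earlier times of positive measure, so $u(t)\le1$ there. Thus $w''\ge1$ almost everywhere on $\{w>0\}\cap(-L,L)$.

Suppose that $w(x_0)>0$ for some $|x_0|<L/2$. Move from $x_0$ in a direction in which $w$ has nonnegative derivative. Then $w$ stays positive and convex, and exceeds $L^2/8\ge t$ at distance $L/2$. This contradicts $w\le t$. So $w=0$ on $(-L/2,L/2)$, which proves (21).

By (21), $\sigma=\sigma_0$ on this rectangle. Suppose that a representation $X$ is adapted to the completed filtration $(\mathcal F_t)$ generated by $(X_0,W)$. Inside the rectangle, $X$ is a Brownian motion run at a speed between $c_0^2$ and $1$, and $u_0>0$ near $0$. So its first hitting time $\vartheta$ of $0$ satisfies $\mathbb P(\vartheta<t_0/2)>0$.

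On this event, condition on $\mathcal F_\vartheta$. The process $X_{\vartheta+\cdot}$, stopped as in (20), is then a solution of (20) adapted to the Brownian motion $W_{\vartheta+\cdot}-W_\vartheta$. This is a strong solution of (20), a contradiction. ∎
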